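\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\e{{\bf e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Separable Lagrangian translating solitons]{Separable translating solitons for Lagrangian mean curvature flow in complex Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro and Lerma classified the Lagrangian translating solitons in $\C^2$ whose complex coordinate along the translating vector is a sum of functions of one variable in an isothermal chart. We prove that any orthogonal chart suffices, and that in an isothermal chart only the Lagrangian angle needs to split. We also extend the classification to orthogonal conjugate charts in every dimension. The solutions are products of members of a $(2n-1)$-parameter family in $\C^n$, built from $n$ planar curves, which contains many complete examples.
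\end{abstract}

\maketitle

\section{Introduction}

An immersion $\phi:M^n\to\C^n$ with mean curvature vector $H$ is a {\em translating soliton} if
\begin{equation}\label{trl}
H=\e^\perp
\end{equation}
for a constant vector $\e\neq0$. The mean curvature flow (MCF) then moves it with velocity $\e$. Lagrangian solutions of (\ref{trl}) are among the expected models for singularities of Lagrangian MCF.

Joyce, Lee and Tsui \cite{JLT} found examples in all dimensions whose Lagrangian angle has arbitrarily small oscillation. Rigidity under global hypotheses was studied by Neves and Tian \cite{NT}. Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} recognized certain ancient solutions as translating solitons from their two-plane blow-down, and Yuan \cite{Y} has recently classified solitons with such a blow-down under further global assumptions.

Our starting point is a local result. Castro and Lerma \cite{CL} built translating solitons $\alpha\ast\omega$ in $\C^2$ from pairs of planar curves (see also \cite{CL2}). Their main theorem \cite[Theorem 1]{CL} says that these surfaces, and products of grim-reaper curves and lines, are the only Lagrangian translating solitons such that the Hermitian product $(\phi,\e)$ satisfies
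\begin{equation}\label{sep}
(\phi,\e)_{xy}=0
\end{equation}
in some isothermal coordinates. Su and Wood \cite{SW} extended the two-curve construction to examples of cohomogeneity two in $\C^n$. We know of no earlier extension of the classification. Here we extend it in three ways.

\begin{itemize}
\item It is enough that (\ref{sep}) hold in {\em orthogonal} coordinates (Corollary \ref{surf}).
\item In isothermal coordinates, the {\em imaginary part} of (\ref{sep}) is enough. In other words, only the Lagrangian angle has to separate (Theorem \ref{angle}).
\item There is a classification in {\em every dimension} (Theorem \ref{main}).
\end{itemize}

Section 2 defines separating coordinates in dimension $n$. They are orthogonal, they satisfy a conjugacy condition which is empty for $n=2$, and they write $(\phi,\e)$ as a sum of $n$ nonconstant functions of one variable.

Section 3 constructs the examples. Take $n-1$ parallel lines $\ell_r$ in $\C$ and give their complement the metric
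$$e^{2\re w}\prod_{r=1}^{n-1}{\rm dist}(w,\ell_r)\,|dw|^2 .$$
A choice of one geodesic in each of the $n$ components determines a Lagrangian translating soliton in $\C^n$ (Proposition \ref{ex}). For $n=1$ this gives the grim-reaper and for $n=2$ the surfaces of \cite{CL}. The generic Joyce--Lee--Tsui solitons appear when only one geodesic is curved. The formulas are a Hermitian version of the classical paraboloidal coordinates. They are close in spirit to Joyce's special Lagrangian 3-folds obtained from three commuting o.d.e.'s \cite[\S7]{J}.

Section 4 proves that every separable soliton is a product of these examples. It follows that the complete ones with bounded Lagrangian angle are products of lines, grim-reapers and Joyce--Lee--Tsui solitons (Corollary \ref{bdd}). For $n\geq3$ the list changes if conjugacy is omitted or constant summands are allowed (Remark \ref{sharp}), and we do not classify those larger classes. Section 5 treats surfaces with separable Lagrangian angle.

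\section{Preliminaries}

\subsection{Lagrangian submanifolds in complex Euclidean space}

We write $(z,w)=\sum z_j\bar w_j$ and $\langle\,,\rangle=\re(\,,)$, and $J$ is multiplication by $i$. For $a,b\in\C^n$, the symbol $ab^*$ denotes the operator $v\mapsto(v,b)a$.

Let $\phi:M^n\to\C^n$ be a Lagrangian immersion with second fundamental form $\sigma$. In coordinates $x_1,\dots,x_n$ put $\phi_j=\partial_j\phi$. The coordinates are orthogonal exactly when $(\phi_j,\phi_k)=0$ for $j\ne k$. The {\em Lagrangian angle} is $\beta=\arg\det_\C(\phi_1,\dots,\phi_n)$, and $H=\Delta\phi=J\nabla\beta$.

\subsection{Translating solitons and separating coordinates}

The following facts are known; see \cite{JLT} and \cite[Proposition 1]{CL}.

\begin{proposition}\label{basic}
A Lagrangian immersion satisfies (\ref{trl}) if and only if $\beta+\im(\phi,\e)$ is locally constant. In that case $F=\langle\phi,\e\rangle$ satisfies
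\begin{equation}\label{pde}
\Delta F=|\nabla\beta|^2,\qquad \Delta\beta=-\langle\nabla F,\nabla\beta\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We have $\e^\perp=-J(J\e)^\top=-J\nabla\im(\phi,\e)$, which gives the first claim. Then $\Delta F=\langle H,\e\rangle=|H|^2$ and $\Delta\beta=-\langle H,J\e\rangle=-\langle\nabla\beta,\e\rangle$.
\end{proof}

By elliptic regularity, translating solitons are real analytic. We call two of them {\em locally congruent} if a holomorphic isometry of $\C^n$ takes a nonempty open piece of one onto an open piece of the other.

\begin{definition}\label{def}
Local coordinates $x_1,\dots,x_n$ on a Lagrangian translating soliton are {\em separating} if
\begin{itemize}
\item[(a)] they are orthogonal;
\item[(b)] $\langle\sigma(\partial_j,\partial_k),J\phi_l\rangle=0$ whenever $j,k,l$ are distinct;
\item[(c)] $(\phi,\e)=\gamma_1(x_1)+\dots+\gamma_n(x_n)$ with every $\gamma_j$ nonconstant.
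\end{itemize}
The soliton is {\em separable} if such coordinates exist on some open set.
\end{definition}

Christoffel symbols with three distinct indices vanish in orthogonal coordinates. So, given (a), condition (b) means that $\phi_{jk}\in\C\phi_j+\C\phi_k$ for $j\neq k$. This is the complex form of the classical conjugacy condition.

\subsection{Known examples}

In $\C$ the translating solitons are lines and grim-reaper curves. Products of translating solitons are translating solitons, and $\lambda\phi$ has translating vector $\e/\lambda$. Both operations preserve separability.

The surfaces of Castro and Lerma \cite[Proposition 2]{CL} are
\begin{equation}\label{CLex}
\alpha\ast\omega=\Big(e^{i\varphi}\Big(\int\bar\omega\,d\omega-\int\bar\alpha\,d\alpha\Big),\ \alpha\,\omega\Big),
\end{equation}
where $\alpha,\omega$ are unit speed planar curves with curvatures $\im(e^{i\varphi}\alpha'\bar\alpha)$ and $-\im(e^{i\varphi}\omega'\bar\omega)$ respectively.

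Given $c_1,\dots,c_{n-1}>0$, let $b(y)=|y|\big(e^{y^2}\prod_r(1+y^2/c_r)-1\big)^{-1/2}$. The Joyce--Lee--Tsui soliton \cite[Corollary I]{JLT} is the proper embedding of $\R^{n-1}\times\R$ given by
\begin{equation}\label{JLTex}
(x,y)\mapsto\Big(\frac{y^2-|x|^2}{2}+i\int b\,dy,\ \Big(x_r\sqrt{c_r+y^2}\;e^{i\int b\,dy/(c_r+y^2)}\Big)_{r<n}\Big).
\end{equation}

\section{New examples of Lagrangian translating solitons in $\C^n$}

Fix $\varphi\in\R$ and real numbers $a_1<\dots<a_{n-1}$. Put $a_0=-\infty$, $a_n=+\infty$ and $A(u)=\prod_{r=1}^{n-1}(u-a_r)$. On the strips
$$S_j=\{\zeta\in\C:\ a_{j-1}<2\re\zeta<a_j\},\qquad 1\le j\le n,$$
consider the metric
\begin{equation}\label{metric}
|A(2\re\zeta)|\,e^{2\re(e^{i\varphi}\zeta)}\,|d\zeta|^2 .
\end{equation}
Up to a constant factor, this is the metric of the Introduction with $w=e^{i\varphi}\zeta$. For a regular curve $\zeta$ in $S_j$ we write $u=2\re\zeta$ and $\vartheta=\arg\zeta'$.

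\begin{lemma}\label{geo}
The curve $\zeta$ is a geodesic of (\ref{metric}), up to parametrization, if and only if
\begin{equation}\label{ode}
\vartheta'+\frac{A'(u)}{A(u)}\im\zeta'=-\im(e^{i\varphi}\zeta').
\end{equation}
Let $N(u)=|A(u)|^{1/2}e^{u\cos\varphi/2}$ and $I=N(u)\sin\vartheta$. Along a geodesic parametrized by Euclidean arc length,
\begin{equation}\label{mono}
I'=-\sin\varphi\,N(u)\cos^2\vartheta .
\end{equation}
Such a geodesic is defined on all of $\R$ if $\sin\varphi=0$ and it is not horizontal, or if $\sin\varphi\neq0$ and it has a horizontal tangent at some point.
\end{lemma}

\begin{proof}
The geodesics of $e^{2f}|d\zeta|^2$ are given by $\vartheta'=\langle\nabla f,i\zeta'\rangle$. Here $\nabla f=A'/A+e^{-i\varphi}$, which gives (\ref{ode}). Since $u'=2\cos\vartheta$, (\ref{mono}) follows.

A geodesic can end at finite length only by approaching $\partial S_j$, and then $I\to0$. In the first case $I$ is a nonzero constant. In the second, $I$ is monotone and has a simple zero. In neither case does $I$ tend to $0$ at an end.
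\end{proof}

\begin{proposition}\label{ex}
Let $\zeta_j(x_j)$ be regular curves in $S_j$, $1\le j\le n$, and let $u_j=2\re\zeta_j$. For $1\le r\le n-1$ define
$$\alpha_{jr}=|u_j-a_r|^{1/2}\exp\Big(i\int\frac{\im\zeta_j'}{u_j-a_r}\,dx_j\Big),\qquad z_r=|A'(a_r)|^{-1/2}\prod_{j=1}^n\alpha_{jr}.$$
Then
\begin{equation}\label{model}
\zeta_1\ast\dots\ast\zeta_n=\big(e^{i\varphi}(\zeta_1+\dots+\zeta_n),\,z_1,\dots,z_{n-1}\big)
\end{equation}
is a Lagrangian immersion with induced metric
\begin{equation}\label{ind}
\sum_j\frac{\prod_{k\ne j}(u_j-u_k)}{A(u_j)}\,|d\zeta_j|^2\ \geq\ \sum_j|d\zeta_j|^2 .
\end{equation}
It is a translating soliton with $\e=(1,0,\dots,0)$ if and only if every $\zeta_j$ satisfies (\ref{ode}). In that case the coordinates $x_j$ are separating.
\end{proposition}

\begin{proof}
Call the map $\Phi$. Since $\alpha_{jr}'/\alpha_{jr}=\zeta_j'/(u_j-a_r)$, we have
\begin{equation}\label{Vj}
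\Phi_j=\zeta_j'V_j,\qquad V_j=\Big(e^{i\varphi},\frac{z_1}{u_j-a_1},\dots,\frac{z_{n-1}}{u_j-a_{n-1}}\Big).
\end{equation}
The $u_j$ and the $a_r$ interlace, so the residues of $R(u)=\prod_j(u-u_j)/A(u)$ are negative. Thus, for some $c$ independent of $u$,
\begin{equation}\label{pf}
R(u)=u-c-\sum_r\frac{|z_r|^2}{u-a_r}.
\end{equation}
Hence $(V_j,V_k)=(R(u_j)-R(u_k))/(u_j-u_k)=0$ for $j\ne k$, and $|V_j|^2=R'(u_j)\geq1$. So $\Phi$ is Lagrangian and (\ref{ind}) holds. Moreover $\Phi_{jk}=\zeta_j'\zeta_k'(V_j-V_k)/(u_k-u_j)$, which gives (b).

The determinant of the $V_j$ is a real multiple of $e^{i\varphi}\prod z_r$. Therefore $\beta=\sum\vartheta_j+\sum\arg z_r$ up to a constant, and $\partial_j\beta$ is the left side of (\ref{ode}) for $\zeta_j$. Proposition \ref{basic} finishes the proof.
\end{proof}

For $n\geq2$ the data depend on $2n-1$ parameters: $\varphi$, the $n-2$ gaps between the $a_r$, and one parameter for each geodesic modulo vertical translation. By (\ref{ind}), the soliton is complete whenever all the geodesics are as in the last sentence of Lemma \ref{geo}. So there are complete examples for every $\varphi$ and every choice of the $a_r$.

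\begin{corollary}\label{special}
The solitons (\ref{model}) include the following.
\begin{itemize}
\item[(i)] For $n=1$ they are the lines and grim-reapers with $\e=1$. For $n=2$ they are the surfaces (\ref{CLex}), away from $\alpha\omega=0$.
\item[(ii)] If $n\geq2$, $\varphi=0$ and $\zeta_1,\dots,\zeta_{n-1}$ are horizontal, then (\ref{model}) is locally congruent to a Lagrangian plane or to (\ref{JLTex}). All choices of pairwise distinct $c_r$ occur.
\end{itemize}
\end{corollary}

\begin{proof}
The case $n=1$ is clear. For $n=2$ take $a_1=0$, $\alpha=\alpha_{11}$ and $\omega=\alpha_{21}$. Then $d\zeta_1=-\bar\alpha\,d\alpha$ and $d\zeta_2=\bar\omega\,d\omega$, and (\ref{ode}) becomes the curvature condition in (\ref{CLex}).

In (ii) we may take $\xi_r=z_r/\alpha_{nr}$ real. Then
$$\frac{\prod_{j<n}(u-u_j)}{A(u)}=1+\sum_r\frac{\xi_r^2}{u-a_r},$$
so $|\xi|^2=\sum a_r-\sum_{j<n}u_j$. Up to a translation the immersion is $(\zeta_n-|\xi|^2/2,(\xi_r\alpha_{nr})_r)$. If $I=0$ on $\zeta_n$, this lies in a plane. Otherwise define $u_0>a_{n-1}$ by $N(u_0)=|I|$, and put $u_n=u_0+y^2$ and $c_r=u_0-a_r$. The constancy of $I$ reads $d\im\zeta_n=\pm b(y)\,dy$, and we obtain (\ref{JLTex}).
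\end{proof}

\section{Classification of separable Lagrangian translating solitons}

\begin{theorem}\label{main}
A Lagrangian translating soliton $\phi:M^n\to\C^n$ is separable if and only if it is locally congruent, together with its translating vector, to a product
$$\lambda_1\Phi^1\times\dots\times\lambda_s\Phi^s ,$$
where $\lambda_\nu>0$, each $\Phi^\nu$ is a soliton (\ref{model}) in $\C^{n_\nu}$, and $n_1+\dots+n_s=n$.
\end{theorem}

These products are separable by Proposition \ref{ex}. The converse is proved in the next four subsections. We work on a coordinate box, which we replace by a smaller box whenever convenient.

\subsection{Structure equations and splitting}

Reparametrize so that $\gamma_j'=\omega_j=e^{i\theta_j(x_j)}$, and set $X_j=\phi_j/\omega_j$ and $\rho_j=|X_j|^{-2}$. The $X_j$ are a Hermitian orthogonal basis with $(X_j,\e)=1$. Hence $\e=\sum\rho_jX_j$ and $\sum\rho_j=|\e|^2$.

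For $j\neq k$, the vector $\phi_{jk}$ lies in $\C X_j+\C X_k$ and $(\phi_{jk},\e)=0$. So there are complex functions $B_{jk}=-B_{kj}$ with
\begin{equation}\label{str}
\partial_kX_j=\omega_kB_{jk}(X_j-X_k),\qquad \partial_k\log\rho_j=-2\re(\omega_kB_{jk}).
\end{equation}
Differentiating $(X_j,X_k)=0$ and $(X_j,\e)=1$ gives
\begin{equation}\label{diag}
\rho_j(\partial_jX_j,X_k)=-\overline{\omega_jB_{jk}},\qquad \rho_j(\partial_jX_j,X_j)=\sum_{k\neq j}\frac{\rho_k}{\rho_j}\,\overline{\omega_jB_{jk}} .
\end{equation}
Now $\partial_j\beta=\theta_j'+\sum_k\rho_k\im(\partial_jX_k,X_k)$, while $\partial_j\beta=-\sin\theta_j$ by Proposition \ref{basic}. Thus
\begin{equation}\label{sol}
\theta_j'+\sin\theta_j=\sum_{k\ne j}\Big(1+\frac{\rho_k}{\rho_j}\Big)\im(\omega_jB_{jk}).
\end{equation}

The operators $D_j=\omega_j^{-1}\partial_j$ commute. For distinct $j,k,l$, the coefficient of $X_k$ in $D_lD_kX_j=D_kD_lX_j$ gives Darboux's compatibility equation for conjugate nets, in the form
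$$-D_lB_{jk}=B_{jk}B_{kl}+B_{kl}B_{lj}+B_{lj}B_{jk}.$$
The left side is skew in $j,k$ and the right side is symmetric. Therefore
\begin{equation}\label{darb}
\partial_lB_{jk}=0,\qquad B_{jk}B_{kl}+B_{kl}B_{lj}+B_{lj}B_{jk}=0 .
\end{equation}

We may assume that each $B_{jk}$ vanishes identically or nowhere. By (\ref{darb}), the relation ``$j=k$ or $B_{jk}\neq0$'' is an equivalence relation. The complex span of the $X_j$ in one class depends only on the variables of that class, and its orthogonal complement depends only on the other variables. So this span is constant, and $\phi$ is a product with one factor for each class. Each factor is a separable soliton for the corresponding component of $\e$.

It remains to treat one factor, and those of dimension one are covered by Corollary \ref{special}. After a dilation we assume
$$n\geq2,\qquad |\e|=1,\qquad B_{jk}\ne0\ \text{ for all }j\neq k .$$
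We shall show that either $\phi$ is a plane, or there are $\varphi\in\R$ and real functions $u_j(x_j)$ with
\begin{equation}\label{goal}
B_{jk}^{-1}=e^{i\varphi}(u_k-u_j),\qquad u_j'=2\re(e^{-i\varphi}\omega_j).
\end{equation}
A Lagrangian plane tangent to $\e$ is a product of lines, none of them orthogonal to $\e$, so it is in our list.

\subsection{Integration}

Suppose that $B_{jk}^{-1}=d_k-d_j$ for complex functions $d_j(x_j)$. Define a field of normal operators on $\C^n$ by $UX_j=d_jX_j$. It plays the role of the Benenti tensor in classical separation of variables \cite{B}; compare also the Hamiltonian 2-forms of \cite{ACG}.

\begin{lemma}\label{U}
We have $\partial_jU=\phi_j\e^*+Y_j\phi_j^*$, where $Y_j=\sum_l\rho_ly_{jl}X_l$ and
$$y_{jl}=\frac{d_j-d_l}{\bar d_j-\bar d_l}\quad(l\neq j),\qquad y_{jj}=\omega_j(d_j'-\omega_j).$$
Moreover, for $j\neq k$,
\begin{equation}\label{gram}
\sum_l\rho_l\,y_{jl}\,\bar y_{kl}=1 .
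\end{equation}
\end{lemma}

\begin{proof}
Write $U_j=\partial_jU$. For $l\neq j$, (\ref{str}) gives $U_jX_l=(d_l-U)\partial_jX_l=\phi_j$. So $U_j-\phi_j\e^*$ kills these $X_l$, and it equals $Y_j\phi_j^*$ for some vector $Y_j$. The numbers $y_{jl}=(Y_j,X_l)$ are read from (\ref{diag}) and $U_jX_j=d_j'X_j+(d_j-U)\partial_jX_j$.

Fix $j\neq k$. Then $\phi_{jk}=\omega_j\omega_k(X_j-X_k)/(d_k-d_j)$ and
\begin{gather*}
U_jX_k=\phi_j,\qquad U_j^*X_k=\bar y_{jk}\phi_j,\qquad U_{jk}X_k=\phi_{jk}+(X_k,\phi_{jk})Y_j,\\
U_jX_j=\phi_j+\bar\omega_jY_j/\rho_j,\qquad U_j^*X_j=\bar\omega_j\e/\rho_j+\bar y_{jj}\phi_j .
\end{gather*}
The same formulas hold with $j$ and $k$ exchanged. Put $a=\omega_j\omega_k/\rho_j$, $b=\bar\omega_j\bar\omega_k/\rho_k$ and $c=\omega_j\bar\omega_k/(\rho_j\rho_k)$. We get
\begin{align*}
([U_{jk},U^*]X_k,X_j)&=a\bar y_{jk}-by_{jj},\\
([U,U_{jk}^*]X_k,X_j)&=by_{jk}-a\bar y_{kk},\\
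([U_j,U_k^*]X_k,X_j)&=c+by_{jj}+a\bar y_{kk},\\
([U_k,U_j^*]X_k,X_j)&=-a\bar y_{jk}-by_{jk}-c\,(Y_k,Y_j).
\end{align*}
The four commutators add up to $\partial_j\partial_k[U,U^*]=0$. Hence $(Y_k,Y_j)=1$, which is (\ref{gram}).
\end{proof}

\begin{lemma}\label{int}
If (\ref{goal}) holds, then $\phi$ is congruent to a soliton (\ref{model}).
\end{lemma}

\begin{proof}
Take $d_j=e^{i\varphi}u_j$. All the $y_{jl}$ equal $e^{2i\varphi}$, so $Y_j=e^{2i\varphi}\e$. With $\varepsilon=e^{i\varphi}\e$, Lemma \ref{U} integrates to
\begin{equation}\label{arrow}
e^{-i\varphi}U=U_0+\phi\,\varepsilon^*+\varepsilon\,\phi^* ,
\end{equation}
where $U_0$ is constant and Hermitian. Let $a_1\le\dots\le a_{n-1}$ be the eigenvalues of the compression of $U_0$ to the Hermitian complement of $\varepsilon$, with orthonormal eigenvectors $e_r$. After translating $\phi$ we have $U_0\varepsilon=-(\sum a_r)\varepsilon$. Write $\phi=\zeta\varepsilon+\sum z_re_r$. The matrix of (\ref{arrow}) is then
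$$\begin{pmatrix}2\re\zeta-\sum a_r&\bar z^{\,T}\\ z&{\rm diag}(a_r)\end{pmatrix}.$$

Its eigenvalues $u_j$ are simple, and no eigenvector is orthogonal to $\varepsilon$. So the $z_r$ are nonzero and the $a_r$ are distinct. The eigenvector equation for $\phi_j$ reads
$$z_r\,\partial_j\zeta=(u_j-a_r)\,\partial_jz_r .$$
In particular $u_j\neq a_r$, and by Cauchy's interlacing theorem we can order the coordinates so that $a_{j-1}<u_j<a_j$. The trace gives $2\re\zeta=\sum u_j$. By (\ref{goal}) we can therefore write $\zeta=\sum\zeta_j(x_j)$ with $2\re\zeta_j=u_j$.

The characteristic polynomial gives (\ref{pf}). So $z_r$ has the same modulus and the same logarithmic derivatives as in Proposition \ref{ex}, and the two agree up to a constant unitary factor. By that proposition, the $\zeta_j$ satisfy (\ref{ode}).
\end{proof}

\subsection{The case $n\geq3$}

By (\ref{darb}), $B_{jk}^{-1}$ depends only on $x_j,x_k$, and $B_{jk}^{-1}+B_{kl}^{-1}+B_{lj}^{-1}=0$. Thus $\partial_kB_{jk}^{-1}$ is the same for all $j\neq k$, and so it depends only on $x_k$. Integrating, $B_{jk}^{-1}=d_k(x_k)-d_j(x_j)$, and Lemma \ref{U} applies.

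\begin{lemma}\label{col}
At every point, the numbers $d_1,\dots,d_n\in\C$ are collinear.
\end{lemma}

\begin{proof}
Suppose not. Then some closed disc contains all of them and has three of them, say $d_1,d_2,d_3$, on its boundary. To find it, take an edge of the convex hull and, among the points off that edge, one which sees it under the least angle.

Move this disc to the unit disc by a translation and a positive homothety, and let $v_l$ be the image of $d_l$. For $j\le3$ put $m_{jl}=-\bar v_jy_{jl}$. Then
$$m_{jl}=\frac{v_l-v_j}{1-\bar v_lv_j}\quad(l\neq j),$$
and (\ref{gram}) says that $\sum_l\rho_lm_{jl}\bar m_{kl}=\bar v_jv_k$ for distinct $j,k\le3$.

Let $\mathcal A(a,b,c)=\frac12\im(\bar ab+\bar bc+\bar ca)$ be the signed area of a triangle. Adding the imaginary parts for $(j,k)=(1,2),(2,3),(3,1)$ yields
$$\mathcal A(v_1,v_2,v_3)+\sum_l\rho_l\,\mathcal A(m_{1l},m_{2l},m_{3l})=0 .$$
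If $|v_l|=1$, then $m_{jl}=v_l$ for $j\neq l$, so the $l$-th triangle has area zero. If $|v_l|<1$, its vertices are the images of $v_1,v_2,v_3$ under a holomorphic automorphism of the disc. This preserves their cyclic order, so the area has the sign of $\mathcal A(v_1,v_2,v_3)\neq0$. Since $\rho_l>0$, we have a contradiction.
\end{proof}

The line containing the $d_j$ is determined by any two of them. As $n\geq3$, it depends on none of the variables. After subtracting a constant, $d_j=e^{i\varphi}u_j$ with $u_j$ real, and $y_{jl}=e^{2i\varphi}$ for $l\ne j$. Now (\ref{gram}) reads $\eta_j+\bar\eta_k=0$ for $j\neq k$, where
$$\eta_j=\rho_j(e^{-2i\varphi}y_{jj}-1)=\rho_j\,e^{-i\varphi}\omega_j\big(u_j'-2\re(e^{-i\varphi}\omega_j)\big).$$
Using $n\geq3$ again, all the $\eta_j$ are equal and purely imaginary.

Suppose that they are nonzero on a box. There $e^{-i\varphi}\omega_j=\pm i$ and $u_j'\neq0$ for all $j$. By (\ref{str}) and $\sum\rho_j=1$, the $\rho_j$ are constant. Then (\ref{sol}) says that $\sum_{k\neq1}(1+\rho_k/\rho_1)/(u_k-u_1)$ is constant, although its $x_2$-derivative is nonzero. Hence $\eta_j=0$, which is (\ref{goal}).

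\subsection{The case $n=2$}

Here (\ref{darb}) gives no information. We must show instead that the coordinates become isothermal after reparametrization. Call them $x,y$, and put
\begin{gather*}
B=B_{12},\qquad\delta=\theta_2-\theta_1,\qquad m=e^L=\rho_2/\rho_1,\qquad\tau=L_{xy}\sin\delta,\\
p=\theta_1'+\sin\theta_1,\quad q=\theta_2'+\sin\theta_2,\quad P=3p-\sin\theta_1,\quad Q=3q-\sin\theta_2 .
\end{gather*}
Note that $p,P$ depend only on $x$, and $q,Q$ only on $y$. From (\ref{str}), (\ref{sol}) and $\rho_1+\rho_2=1$,
\begin{equation}\label{Beq}
2\omega_1B/\rho_1=L_x+2ip,\qquad 2\omega_2B/\rho_2=L_y-2iq .
\end{equation}
Eliminating $B$, we obtain two equivalent identities:
\begin{equation}\label{cx}
e^{i\delta}(L_x+2ip)=m(L_y-2iq),\qquad e^{-i\delta}(L_y-2iq)=(L_x+2ip)/m .
\end{equation}
Their imaginary parts are
\begin{equation}\label{E1}
L_x\sin\delta=-2(p\cos\delta+qm),\qquad L_y\sin\delta=-2(p/m+q\cos\delta).
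\end{equation}

If $\sin\delta\equiv0$, the $\theta_j$ are constant and $q=p\cos\delta$. Then (\ref{E1}) gives $p=q=0$, so $\beta$ is constant. Thus $\phi$ is a minimal cylinder along $\e$, that is, a plane. From now on $\sin\delta\neq0$.

Differentiate the first identity in (\ref{cx}) by $y$ and the second by $x$, and take imaginary parts:
\begin{equation}\label{E2}
\tau/m=-QL_y-2q',\qquad m\tau=PL_x-2p' .
\end{equation}
One more differentiation gives
\begin{equation}\label{E3}
(\tau/m)_x\sin\delta=-Q\tau,\qquad(m\tau)_y\sin\delta=P\tau .
\end{equation}
Eliminating $\tau,L_x,L_y$ from (\ref{E1}) and (\ref{E2}) gives
\begin{equation}\label{quad}
(Qq\cos\delta-q'\sin\delta)\,m^2+(Pq+Qp)\,m+Pp\cos\delta+p'\sin\delta=0 .
\end{equation}

\begin{lemma}\label{iso}
We have $L_{xy}\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $\tau\ne0$ on a box. By (\ref{E1}), $p$ and $q$ are not both identically zero. Equations (\ref{E1})--(\ref{E3}) express all first derivatives of $\theta_1,\theta_2,p,q,m,\tau$ analytically in terms of these six functions, so the six functions are real analytic. The idea is to expand them at $\delta=0$. That locus is outside the box, so we do it algebraically.

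{\bf Step 1: neither $\theta_j$ is constant.} Suppose that $\theta_2$ is. Then $q$ is constant, $Q=2q$ and $\tau=-2qm_y$, so $q\neq0$ and $m_y\neq0$. The coefficients of (\ref{quad}) do not depend on $y$, so they all vanish. The first gives $\cos\delta=0$, whence $\theta_1$ is constant and $P=2p$. The second then gives $p=0$. Now (\ref{E1}) gives $m_y=0$, a contradiction. The argument for $\theta_1$ is symmetric.

We may thus use $\theta_1,\theta_2$ as coordinates. If the last coefficient of (\ref{quad}) vanishes identically, then $p'=Pp=0$, and hence $p=0$. Likewise, if the first vanishes identically, then $q=0$. So (\ref{quad}) is a nontrivial equation for $m$.

{\bf Step 2: Puiseux expansions.} Let $K_1$ be the field generated over $\C$ by $e^{i\theta_1}$, $p$ and the derivatives of $p$. Define $K_2$ in the same way from $e^{i\theta_2}$ and $q$. They involve different variables, so $K_1K_2$ is the fraction field of $K_1\otimes_\C K_2$. The field $K=K_1K_2(m)$ is algebraic over it, is closed under differentiation, and contains $\tau$.

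Regard both $K_j$ as extensions of $\C(e^{i\theta})$, with the derivation $d/d\theta$, which we denote by a dot. In characteristic zero the ring $\mathcal R=K_1\otimes_{\C(e^{i\theta})}K_2$ is reduced, and its minimal primes are stable under derivations. Choose a minimal prime $\mathfrak p$, and let $\Omega$ be the algebraic closure of the fraction field of $\mathcal R/\mathfrak p$. Both $K_j$ embed in $\Omega$. The homomorphism
$$K_1\otimes_\C K_2\to\Omega[[\delta]],\qquad f\otimes g\mapsto f\,\big(g+\dot g\,\delta+\ddot g\,\delta^2/2!+\cdots\big),$$
turns $\partial/\partial\theta_2$ into $\partial_\delta$ and $\partial/\partial\theta_1$ into $d/d\theta-\partial_\delta$.

It is injective. Otherwise take a nonzero element $\sum f_r\otimes g_r$ of the kernel with the fewest terms, normalized by $f_1=1$. Its $\theta_1$-derivative is a shorter element of the kernel, so all $f_r$ are constant. The element is then of the form $1\otimes g$, hence invertible, which is absurd.

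The field of Puiseux series in $\delta$ over $\Omega$ is algebraically closed, and derivations extend uniquely to algebraic extensions. So $K$ embeds in it, compatibly with both derivations. Nonzero elements of $K_1$ and $K_2$ have order $0$. Write $S=\sin\theta$, and let $o(1)$ denote terms of positive order. If $f\in K\setminus\{0\}$ has order $\nu$, then
\begin{equation}\label{ord}
\frac{f_x}{f}\sin\delta=-\nu(p-S)+o(1),\qquad\frac{f_y}{f}\sin\delta=\nu(q-S)+o(1).
\end{equation}
Here $p-S\neq0$ and $q-S\neq0$ in $\Omega$, by Step 1.

{\bf Step 3: leading terms.} Let $\nu$ be the order of $m$. If $\nu<0$, the first equation in (\ref{E1}) forces $q=0$, and the second gives $\nu(q-S)=0$, which is false. The case $\nu>0$ is symmetric. So $m=m_0+o(1)$ with $m_0\neq0$, and $p+qm_0=0$. In particular $p,q\neq0$.

Put $a=S/p\in K_1$ and $b=S/q\in K_2$, and let $k\in\mathbb Q$ be the order of $\tau$. By (\ref{E3}) and (\ref{ord}), $k(1-a)=b-3$ and $k(1-b)=a-3$ in $\Omega$. Equivalently,
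$$(k+1)(a+b)=2k+6,\qquad(k-1)(a-b)=0 .$$
Hence either $a$ and $b$ are both constant, or both are nonconstant, $k=1$ and $a+b=4$.

{\bf Step 4: $a$ and $b$ constant.} Then $p=\lambda\sin\theta_1$ and $q=\mu\sin\theta_2$, with $\lambda\neq0$ and $\mu\neq1$. By (\ref{E1}),
$$(\mu-1)\sin\delta\,\sin\theta_2\,\frac{\partial m}{\partial\theta_2}+2\mu\cos\delta\,\sin\theta_2\;m=-2\lambda\sin\theta_1 .$$
Now $m$ is algebraic over $\C(e^{i\theta_1},e^{i\theta_2})$. Expand it as a Puiseux series in $\theta_2$, with coefficients algebraic over $\C(e^{i\theta_1})$. The left side has negative order if $m$ does, and positive order otherwise. The right side has order $0$, a contradiction.

{\bf Step 5: $a$ and $b$ nonconstant.} Then $a+b=4$ modulo every minimal prime, hence in $\mathcal R$. The equality $a\otimes1=1\otimes(4-b)$ forces $a\in\C(e^{i\theta})$. So $a=2+\xi$ and $b=2-\xi$, where $\xi$ is a nonconstant rational function of $e^{i\theta}$.

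We have $\tau=o(1)$, $P=p(3-a)\neq0$ and $Q=q(3-b)\neq0$. So (\ref{E2}) gives $L_x=2p'/P+o(1)$ and $L_y=-2q'/Q+o(1)$. The real part of (\ref{cx}) is $L_x\cos\delta-2p\sin\delta=mL_y$. Its constant term gives $p'/(pP)=q'/(qQ)$. Since $p'=(p-S)\dot p$ and $q'=(q-S)\dot q$, this is
$$\frac{1+\xi}{1-\xi}\Big(\cot\theta-\frac{\dot\xi}{2+\xi}\Big)=\frac{1-\xi}{1+\xi}\Big(\cot\theta+\frac{\dot\xi}{2-\xi}\Big),$$
which simplifies to $\dot\xi=\xi(4-\xi^2)\cot\theta$. Integrating, $4/\xi^2=1+c/\sin^8\theta$ for a constant $c\neq0$. Thus $\sin^8\theta+c$ is the square of a meromorphic function of $\theta\in\C$. But it has a simple zero wherever $\sin\theta$ is an eighth root of $-c$ other than $\pm1$. This contradiction proves the lemma.
\end{proof}

By Lemma \ref{iso} and (\ref{Beq}), $B/\rho_1$ depends only on $x$ and $B/\rho_2$ only on $y$. So $\arg B$ is constant, say $B^{-1}=e^{i\varphi}d$ with $d>0$. Moreover, by (\ref{str}),
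\begin{align*}
d_x&=-d\,(\log\rho_2)_x=-2\re(e^{-i\varphi}\omega_1),\\
d_y&=-d\,(\log\rho_1)_y=2\re(e^{-i\varphi}\omega_2).
\end{align*}
This is (\ref{goal}). Together with Lemma \ref{int}, it completes the proof of Theorem \ref{main}. \qed

\subsection{Consequences}

\begin{corollary}\label{surf}
Let $\phi:M^2\to\C^2$ be a Lagrangian translating soliton with $(\phi,\e)_{xy}=0$ in some local orthogonal coordinates. Up to a dilation, $\phi$ is locally congruent to one of the following:
\begin{itemize}
\item[(i)] a plane, or the product of a grim-reaper and a line;
\item[(ii)] the product of two grim-reapers, possibly of different sizes;
\item[(iii)] a surface $\alpha\ast\omega$ as in (\ref{CLex}).
\end{itemize}
\end{corollary}

\begin{proof}
If neither summand of $(\phi,\e)$ is constant, apply Theorem \ref{main} and Corollary \ref{special}. If, say, $(\phi_y,\e)\equiv0$, then $\phi_x\in\C\e$ and $\phi_y$ is Hermitian orthogonal to $\e$. So $\phi_{xy}=0$, and $\phi$ is the product of a translating curve and a line.
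\end{proof}

\begin{corollary}\label{bdd}
A complete connected separable Lagrangian translating soliton in $\C^n$ with bounded Lagrangian angle is covered by a product of lines, grim-reapers and dilated Joyce--Lee--Tsui solitons (\ref{JLTex}).
\end{corollary}

\begin{proof}
We use the following fact \cite[Ch.~VI, \S6]{KN}. An isometry from a connected open subset of a simply connected analytic Riemannian manifold onto an open subset of a complete analytic one extends to a globally defined local isometry.

Extend every geodesic in the product of Theorem \ref{main} maximally within its strip. By this fact and analyticity, the image of the product lies in $\phi(M)$. Proposition \ref{basic} then shows that $\im(e^{i\varphi}\zeta_j)$ is bounded on each geodesic.

Consider a factor of dimension at least two, and call its dimension $n$. Replacing $\varphi,\zeta_j,a_r$ by $\varphi+\pi,-\zeta_{n+1-j},-a_{n-r}$ if necessary, assume $\cos\varphi\geq0$. Suppose that $I\not\equiv0$ on $\zeta_j$. Since $I$ is monotone, $|I|\geq c>0$ on one end of $\zeta_j$, and that end has infinite Euclidean length.

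If $\cos\varphi>0$ and $j<n$, then $N$ tends to $0$ at both ends of $(a_{j-1},a_j)$. So $u$ is bounded on this end and $|\sin\vartheta|$ is bounded away from $0$. Then $\im(e^{i\varphi}\zeta_j)$ is unbounded, which is impossible.

If $\cos\varphi=0$ and $j=1$, then $u=\pm2\im(e^{i\varphi}\zeta_1)$ is bounded, so it stays in a compact subset of $(-\infty,a_1)$. Hence $I$ and $\vartheta'$ are bounded. By (\ref{mono}), $\cos^2\vartheta$ is integrable, and so $\cos\vartheta\to0$. But $(\cos\vartheta)'=(A'/A)\sin^2\vartheta+\sin\varphi\sin\vartheta\cos\vartheta$ is then eventually below a negative constant, which is also impossible.

Thus $I\equiv0$ on $\zeta_1$, and (\ref{mono}) gives $\sin\varphi=0$. So $\cos\varphi=1$, and $\zeta_1,\dots,\zeta_{n-1}$ are horizontal. By Corollary \ref{special}(ii), $\phi$ is locally congruent to a product as in the statement. That product is complete and simply connected, so the extended local isometry is a covering of $M$.
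\end{proof}

\begin{remark}\label{sharp}
For $n=3$, Theorem \ref{main} fails if constant summands are allowed in (c). Indeed, the product of a grim-reaper with any special Lagrangian surface would then qualify, and these depend on an arbitrary holomorphic function.

It also fails without (b). Consider the screw-invariant soliton
$$\phi(t,x)=\big(|x|^2/4-it,\ e^{it/2}x\big),\qquad t\in\R,\ x\in\R^2,$$
of a known type (see \cite{JLT}, \cite{SW}). In polar coordinates $r,\psi$ for $x$, its metric is $(1+r^2/4)(dt^2+dr^2)+r^2d\psi^2$. For large $r$ choose $g(r)$ with $g'^2=r^2/16-1/4-1/r^2$. Then $t$ and $x_\pm=r^2/8\pm(g+\psi)$ are orthogonal coordinates, and $(\phi,\e)=x_++x_--it$.

The curvature operator is invertible on a dense set, so $\phi$ is not locally a product and its translating vector is unique. Suppose that it were a dilation of (\ref{model}). Its tangent spaces would be invariant under an operator (\ref{arrow}), where the compression $U_1$ of $U_0$ to $\{0\}\times\C^2$ has distinct eigenvalues. Tangent vectors have the form $(x\cdot v'/2-is,\ e^{it/2}(v'+isx/2))$ with $s\in\R$, $v'\in\R^2$. For real $v\perp x$, the operator sends the tangent vector $(0,e^{it/2}v)$ to $e^{it/2}(c,U_1v)$, with $c$ independent of $t$. Varying $t$ gives $c=0$, so $s=0$ and $U_1v\in\R v$. This holds for an open set of directions $v$, so $U_1$ is scalar, a contradiction.
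\end{remark}

\section{Translating solitons with separable Lagrangian angle}

By Proposition \ref{basic}, the imaginary part of (\ref{sep}) is $\beta_{xy}=0$. It implies the whole of (\ref{sep}), although possibly in another chart.

\begin{theorem}\label{angle}
Let $\phi:M^2\to\C^2$ be a Lagrangian translating soliton with $\beta_{xy}=0$ in some local isothermal coordinates. Then the conclusion of Corollary \ref{surf} holds.
\end{theorem}

\begin{proof}
The notation of this proof is independent of Section 4. The equations (\ref{pde}) are conformally invariant, so we use the flat Laplacian and gradient. If $\beta$ is constant, $\phi$ is a plane.

Suppose next that $\beta$ is a nonconstant function of a harmonic function, and take the latter as a new isothermal coordinate $x$. Then (\ref{pde}) gives $F_x=-\beta''/\beta'$, so (\ref{sep}) holds and Corollary \ref{surf} applies. (For harmonic $\beta$ this is the argument of \cite[Corollary 3]{CL}.) We show that this situation occurs whenever $F_{xy}\not\equiv0$.

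We may assume that $k(x)=\beta_x$ and $l(y)=\beta_y$ have no zeros. Put
$$X=\int\frac{dx}{k},\qquad Y=\int\frac{dy}{l},\qquad Z=X-Y,\qquad T=X+Y,$$
and $P(X)=k^{-2}$, $Q(Y)=l^{-2}$, $W=P+Q$. Then
\begin{equation}\label{lap}
d\beta=\frac{dX}{P}+\frac{dY}{Q},\qquad|\nabla\beta|^2=\frac{W}{PQ},\qquad\Delta\beta=-\frac{P'}{2P}-\frac{Q'}{2Q}.
\end{equation}
The second equation in (\ref{pde}) says that $F=\frac12\log(PQ)+f(Z)$. With $g=f'$, the first becomes
\begin{equation}\label{fe}
(gW)_Z=R(X)+S(Y),\qquad R=\frac{4+P'^2}{4P}-\frac{P''}{2},
\end{equation}
where $S$ is defined from $Q$ in the same way. If $g$ is constant, then $F_{xy}=0$. So assume $h=g'\neq0$.

Both $W$ and $R+S$ are killed by $\partial_Z^2-\partial_T^2$. Applying this operator to (\ref{fe}) gives
\begin{equation}\label{lin}
2hW_{ZZ}+3h'W_Z+h''W=0 .
\end{equation}
So the functions $W(\cdot,T)$ span a space of dimension at most two. As $W_{TT}=W_{ZZ}$, this space is invariant under $\partial_Z^2$, and $W$ satisfies a linear o.d.e.\ in $T$ with constant coefficients. By (\ref{fe}), so does $R+S$. Therefore $P,Q,R,S$ are exponential polynomials, and we extend them to $\C$.

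The formula for $R$ shows that $P'=\pm2i$ at every complex zero of $P$. The same holds for $Q$. In particular,
$$P>0\quad\text{and}\quad Q>0\quad\text{on all of }\R .$$

Write $W=\sum_{\mu\in\Lambda}e^{\mu T}W_\mu$, where $W_\mu$ is a nonzero polynomial in $T$ with leading coefficient $w_\mu(Z)$. By (\ref{fe}), all $T$-frequencies of $R+S$ lie in $\Lambda$. Comparing leading coefficients in the wave equations for $W$ and $R+S$, both $w_\mu$ and $(gw_\mu)'$ solve $v''=\mu^2v$. Thus
\begin{equation}\label{gw}
gw_\mu\in{\rm span}(1,e^{\mu Z},e^{-\mu Z})\quad(\mu\neq0),\qquad gw_0\in{\rm span}(1,Z,Z^2).
\end{equation}
Hence $g$ extends meromorphically to $\C$. By (\ref{fe}), $W(Z_0,\cdot)\equiv0$ at each pole $Z_0$, so $g$ has no real poles.

{\bf Case (i): $0\in\Lambda$.} The function $w_0$ is real and affine, so $g$ is a polynomial of degree one or two. In degree one, (\ref{lin}) gives $W_{ZZ}=0$. In degree two it reads $2(Z-Z_1)W_{ZZ}+3W_Z=0$, whose entire solutions have $W_Z=0$. Either way $P''(X)+Q''(Y)=0$, and positivity forces $P$ and $Q$ to be constant. Then $\beta$ is harmonic.

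{\bf Case (ii): $0\notin\Lambda$ and $g$ is entire.} Fix $\mu\in\Lambda$. If $w_\mu$ involved both $e^{\mu Z}$ and $e^{-\mu Z}$, then $g$ would be a rational function of $e^{\mu Z}$ with no poles on the sphere, hence constant. So $w_\mu$ is a multiple of $e^{\nu Z}$ with $\nu=\pm\mu$, and $h=c_1e^{-\nu Z}+c_2e^{-2\nu Z}$. As $h$ is real, so is $\nu$.

If $c_1c_2\neq0$, then $h$ has a simple zero, at which (\ref{lin}) has exponents $0$ and $-1/2$. The only entire solutions are then the multiples of $e^{\nu Z}$. If $h$ is a multiple of $e^{-\kappa Z}$, the solutions are spanned by $e^{\kappa Z/2}$ and $e^{\kappa Z}$. In both cases there is a real $\kappa\neq0$ such that
$$P=c+p_1e^{\kappa X}+p_2e^{2\kappa X},\qquad Q=-c+q_1e^{-\kappa Y}+q_2e^{-2\kappa Y},$$
with real coefficients. Positivity gives $c=0$. If $p_1p_2\neq0$, then $P$ has a complex zero at which $P'$ is real, which is impossible. The same applies to $Q$.

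So $P=p_0e^{sX}$ and $Q=q_0e^{-s'Y}$ with $ss'>0$, and $\Lambda=\{s/2,-s'/2\}$. Now $R=1/P-s^2P/4$ contributes the $T$-frequency $-s/2$ to $R+S$. Hence $s=s'$, and $\beta$ is harmonic by (\ref{lap}).

{\bf Case (iii): $0\notin\Lambda$ and $g$ has a pole.} By (\ref{gw}), for each $\mu\in\Lambda$ the poles form a coset of $(\pi i/\mu)\Z$ or of $(2\pi i/\mu)\Z$. Write this set as $Z_0+(\pi i/\nu)\Z$, so that $\Lambda\subset\{\pm\nu,\pm2\nu\}$. We have $Q(Y)=-P(Y+Z_*)$ for every pole $Z_*$. Hence $P$ has period $\pi i/\nu$, and it is a Laurent polynomial in $\xi=e^{2\nu X}$ with exponents between $-2$ and $2$.

The set of poles is invariant under conjugation, so $\nu$ is real or purely imaginary. If it were imaginary, $P$ and $Q$ would have opposite mean values on $\R$. So $\nu$ is real. Since no pole is real, after a translation of $Y$ we can take $Z_0=\pi i/(2\nu)$.

Thus the Laurent polynomial is positive for $\xi>0$ and negative for $\xi<0$. Its highest and lowest exponents are therefore odd. It is not a monomial, for then $\Lambda$ would have one element and the term $1/P$ in $R$ would have the opposite frequency. After a common translation of $X$ and $Y$,
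$$P=a\cosh2\nu X+b,\qquad Q=a\cosh2\nu Y-b .$$
By (\ref{lap}),
$$\frac{\Delta\beta}{|\nabla\beta|^2}=-\nu\,\frac{a\sinh\nu T-b\sinh\nu Z}{\cosh\nu Z}.$$
This function is killed by the vector field
$$P\partial_X-Q\partial_Y=2(a\sinh\nu T\sinh\nu Z+b)\,\partial_T+2a\cosh\nu T\cosh\nu Z\,\partial_Z ,$$
which spans $\ker d\beta$. So locally $\Delta\beta=\chi(\beta)|\nabla\beta|^2$ for some function $\chi$, and $\int e^{-\int\chi}\,d\beta$ is harmonic. In all three cases $\beta$ is a function of a harmonic function, as required.
\end{proof}

\end{document}
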